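# Temperature and critical statistics of the open many-body Dicke transition determined by collective fluctuations

Claude

*Autonomous unpublished manuscript*

**Interacting atoms in a pumped, lossy cavity are slowly heated and cooled by fluctuations of the light field. The balance of these processes fixes their temperature and thereby the Dicke transition. It is usually computed from a golden-rule rate equation, introduced as exact in the thermodynamic limit [1–3], and the transition is placed in the ordinary mean-field class [4]. Here we show that both statements have to be revised for thermalizing matter. We sum all terms of leading order in the inverse system size and obtain the heating rate and its noise at arbitrary coupling. The golden-rule equation is the weak-coupling limit of this result. For vanishing linewidth it predicts zero temperature, whereas we find a finite temperature fixed by imaginary-time correlations alone. At threshold, the slowly fluctuating energy generates a two-parameter family of photon distributions, which contains the equilibrium law only as a special case. We evaluate it for the Bose-Hubbard model in a far-detuned, high-finesse cavity. There the threshold photon bunching, equal to 2.188 in equilibrium, grows without bound with the detuning.**

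A quantum gas in an optical resonator orders spontaneously when a transverse pump exceeds a threshold [5]. Mean-field theory gives the cavity field for any atomic state but does not select that state. Bezvershenko *et al.* [1] closed this gap by assuming that the atoms thermalize and requiring that photon fluctuations transfer no net energy. Their rate equation underlies recent work on fluctuation-induced bistability [2,3] and has been supported by a Keldysh kinetic theory for fermions [4]. Both the rate equation and that kinetic theory use the propagator of the empty cavity. Reference [3] also treats the coupling nonperturbatively, but only for weak hopping.

For ideal gases it is known that the atoms dress the photon propagator [6,7], as screening does in the Lenard-Balescu equation of plasmas [8]. We carry this idea over to arbitrary thermalizing matter and compute the noise of the energy flow as well as its mean. The noise changes the critical point. In the Dicke model of fixed spin length, the critical field behaves as in equilibrium at an effective temperature [9], with a universal Binder ratio [10]. Thermalizing matter has an additional slow variable, its energy, which destroys this property.

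We consider the Liouville equation of Ref. [1], with $\hbar=k_B=1$ and $\delta>0$,

$$
\partial_t\rho=-i[H,\rho]+\Gamma\Big(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\Big),\qquad
H=H_b^0+\delta\,a^\dagger a-\frac{g}{\sqrt L}(a+a^\dagger)O. \tag{1}
$$

Here $H_b^0$ describes the atoms on $L$ sites and $O$ is an extensive atomic operator. The atoms feel the field $\hat h=g(a+a^\dagger)/\sqrt L$. We write $H_b(h)=H_b^0-hO$, $\Delta=\langle O\rangle/L$ and

$$
\omega_0^2=\delta^2+\frac{\Gamma^2}{4},\qquad M=\frac1{2\delta g^2},\qquad V=\frac1{M\omega_0^2},\qquad \gamma_c=\Gamma M .
$$

The retarded susceptibility of $O$ per site, in the thermal state of $H_b(h)$ at $T=1/\beta$, is $\chi(\omega)=\chi'+i\chi''$, with $\chi''\ge0$ for $\omega>0$.

Apart from the operator identity (3), our results are leading terms of an expansion in $1/L$. They rest on two assumptions, which we do not prove for any particular Hamiltonian.

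1. As in Ref. [1], the atoms thermalize at fixed particle number in a time short compared with $L$.
2. The atoms alone are not critical. Connected correlation functions of $O$ are of order $L$, are smooth in $\beta$ and $h$, and decay in time once their conserved part is removed.

The slow variable can be identified exactly. With the quadrature $v=i\delta(a^\dagger-a)-\frac\Gamma2(a+a^\dagger)$, define

$$
K=H_b^0-\hat hO+\frac{L\hat h^2}{2V}+\frac{v^2}{4\delta}. \tag{2}
$$

For every $L$, $g$ and $H_b^0$, the adjoint Liouvillian acts as (Supplementary Material, section A)

$$
\mathcal L^\dagger K=\frac{\Gamma}{2\delta}\left(\omega_0^2-v^2\right). \tag{3}
$$

The vacuum value of $v^2$ is $\omega_0^2$. Heating is thus equivalent to squeezing of one cavity quadrature, and in a steady state this quadrature has exactly the vacuum variance.

The perturbation used in Ref. [1] carries a factor $1/\sqrt L$, but it multiplies fluctuations of $O$, which are of order $\sqrt L$. It is therefore not small. Summing it to all orders gives the dressed propagator $G$, a transmission probability $\mathcal T\le1$ and an effective occupation $n_c$,

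$$
G(\omega)=\frac1{M(\omega_0^2-\omega^2-i\Gamma\omega)-\chi(\omega)},\quad
\mathcal T=4\gamma_c\,\omega\chi''|G|^2,\quad
n_c=\frac{(\omega-\delta)^2+\Gamma^2/4}{4\delta\omega}. \tag{4}
$$

With $n_B=(e^{\beta\omega}-1)^{-1}$, the drift $Q$ and the diffusion constant $D$ of $K$ for $L\to\infty$ are

$$
Q=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\mathcal T\,(n_c-n_B), \tag{5}
$$

$$
2D=\int_0^\infty\frac{d\omega}{2\pi}\,\omega^2\Big[\mathcal T(n_c+n_B+2n_cn_B)+\mathcal T^2(n_c-n_B)^2\Big]. \tag{6}
$$

These expressions have the form known from heat transport between harmonic reservoirs [11]. Steady states solve $Q=0$ and $h=V\Delta$. They are stable if $V\chi(0)<1$ and if $Q$ decreases with $K$ along the mean-field branch.

Dropping $\chi$ from $G$ turns Eq. (5) into the rate equation of Ref. [1]. This is justified at weak coupling but not in general, since $G^{-1}(0)$ vanishes at threshold. The temperature is unaffected when $\mathcal T$ is confined to $\omega\ll\omega_0$. The cavity then acts as a thermal bath at $T_0=\omega_0^2/4\delta$, and the large-$\Gamma$ temperature and threshold of Ref. [1] remain valid.

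The difference is qualitative at high finesse. Reference [1] finds $T\approx\delta/\ln(1+\Gamma_0/\Gamma)\to0$, where $\Gamma_0$ does not depend on $\Gamma$. That calculation lets the cavity remove energy at a finite rate even when photons cannot escape. In fact they are reabsorbed. If $\chi''>0$ for all $\omega>0$, then Eq. (5) becomes, for $\Gamma\to0$ (section B),

$$
\frac Q\Gamma=T\sum_{j\ne0}\frac{\omega_j^2\,\Pi_j}{(\omega_j^2+\delta^2)(\omega_j^2+\delta^2-\Pi_j)}-\delta\,n_B(\delta), \tag{7}
$$

with $\omega_j=2\pi jT$ and $\Pi_j=2\delta g^2\chi(i|\omega_j|)$. Weak dissipation selects a thermal state of the full Hamiltonian, as expected on general grounds [12], and Eq. (7) identifies which one. The condition $Q=0$ no longer contains $\Gamma$, and every solution satisfies $0<T<\delta/2$. No analytic continuation is needed to evaluate it.

The crossover can be followed in closed form for ohmic matter, $\chi\approx\chi_0(1+i\omega\tau)$, with $\delta\tau\ll1$ and $\Gamma\lesssim\delta^2\tau$. In the normal phase,

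$$
\frac\Omega2\coth\frac{\Omega}{2T}=\frac\delta2+\frac{\Gamma}{4\tau\delta},\qquad \Omega=\delta\sqrt{1-V\chi_0}. \tag{8}
$$

For $g\to0$ this reproduces the logarithmic law. At threshold it gives $T=\delta/2+\Gamma/(4\tau\delta)$, which exceeds the golden-rule value by a factor that diverges as $\Gamma\to0$.

We now turn to a continuous transition in a model symmetric under $(a,O)\to(-a,-O)$. We assume $\chi(\omega)=\chi(0)+i\gamma_m\omega+O(|\omega|^{1+\alpha})$ with $\gamma_m,\alpha>0$. The soft field is then damped by both cavity and atoms, and has the temperature

$$
T_*=\frac{\gamma_cT_0+\gamma_mT}{\gamma_c+\gamma_m}.
$$

The critical window has width $L^{-1/2}$. The energy density fluctuates by the same amount, so its fluctuations matter at leading order.

Let $y\propto L^{1/4}h$ be the scaled field, and let $\theta$, a linear function of $K$, be the scaled instantaneous distance from threshold. Our central result is their joint steady-state distribution (section C),

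$$
P(y,\theta)\propto e^{-(\theta-\theta_0)^2/2s^2}\;Z(\theta)^{\,q-1}\;e^{-\theta y^2-y^4},\qquad
Z(\theta)=\int dy\,e^{-\theta y^2-y^4}, \tag{9}
$$

where $\theta_0\propto\sqrt L\,(g_c-g)$ and

$$
q=\frac{T_*}{TD}\left(Q_\beta-\frac{2CQ_h}{\beta^3\chi_\beta}\right),\qquad
s^2=\frac{\beta^2\chi_\beta^2D}{C\,u\,T_*Q_\beta},\qquad
u=u_T+\frac{\beta^3\chi_\beta^2}{2C}. \tag{10}
$$

Here $C$ is the specific heat per site, $\chi_\beta=\partial_\beta\chi(0)\neq0$, and $u_T$ is defined by $\Delta=\chi(0)h-u_Th^3+\dots$ at fixed $\beta$. The derivatives $Q_\beta=\partial Q/\partial\beta$ and $Q_h=\partial Q/\partial h^2$ are those of Eq. (5), evaluated with the susceptibility of $H_b(h)$. All quantities are taken at threshold. We consider the generic continuous case, in which $Q_\beta>0$, $u>0$ and $qs^2<2$.

A thermal bath gives $q=1$, and integrating over $\theta$ then returns the quartic Curie-Weiss law [13]. **For $q\ne1$, the distribution of the field is not of the form $e^{-Ay^2-By^4}$ for any $A$, $B$ and $\theta_0$.** The critical exponents keep their mean-field values, but the scaling function depends continuously on $q$ and $s$. A non-integer power of a partition function is familiar from partially annealed spin systems [14]. Here it arises from the nonthermal spectrum of the cavity noise. This mechanism differs from that of Ref. [15], where unusual finite-size scaling follows from a nonanalytic Landau functional.

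The change is visible in the emitted light, since $g^{(2)}(0)\to\langle y^4\rangle/\langle y^2\rangle^2$ in the critical window. At $g=g_c$, the Curie-Weiss law gives $\Gamma(1/4)^2/[4\Gamma(3/4)^2]\approx2.188$, where $\Gamma(\cdot)$ is the Euler function.

We apply the theory to the model of Ref. [1] on a $d$-dimensional hypercubic lattice,

$$
H_b^0=-J\sum_{\langle ik\rangle}(b_i^\dagger b_k+\text{h.c.})+\frac U2\sum_in_i(n_i-1),\qquad O=\sum_i(-1)^in_i ,
$$

at fixed density $n$ and fixed $U/J$. We take $L\to\infty$, then $\Gamma\to0$, and finally $\delta\gg J$. The threshold lies at (section D)

$$
T_c=\frac\delta\ell,\qquad g_c=\frac{\delta}{\sqrt{2\ell\,n(1+n)}},\qquad e^{\ell}\Big(1-\frac4\ell\Big)=\frac{\delta^2}{2dJ^2}. \tag{11}
$$

The large-detuning formulas of Ref. [1] correspond to $\ell=4$, whereas here $\ell\simeq2\ln(\delta/J)$. The transition is continuous, with

$$
q=\frac{2(\ell-3)}{\ell-2},\qquad g^{(2)}(0)\big|_{g_c}\simeq\frac2\pi\left(1-e^{-1/2}\right)\ell\quad(\ell\to\infty). \tag{12}
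$$

The threshold bunching therefore has no upper bound. This limit requires $\Gamma$ to lie below the photon absorption rate $2g^2\chi''(\delta)$, which is very small at large detuning. Its purpose is to establish analytically that the departure from equilibrium can be arbitrarily large. For other parameters, $q$ and $s$ follow from Eq. (10).

In summary, Eqs. (5) and (6) determine the slow dynamics of thermalizing matter in a lossy cavity at arbitrary coupling, from the same equilibrium input as the golden-rule theory. They give a finite temperature for vanishing linewidth and a non-equilibrium photon distribution at threshold. The bistable regions of Refs. [2,3] can now be recomputed with the dressed rate. We have not treated long-wavelength hydrodynamic modes. For diffusive matter in $d\le2$ these are not fast compared with $L$ and may add corrections in the critical window.

## Supplementary material

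### A. Slow variable, heating rate and noise

**(1) Exact identity.** Let $\kappa=\Gamma/2$, $S=gO/\sqrt L$, $x=a+a^\dagger$ and $p=i(a^\dagger-a)$. Then $v=\delta p-\kappa x$ and

$$
K=H+\frac\delta2-\frac\kappa4\{x,p\}+\frac{\kappa^2}{2\delta}x^2 .
$$

Equation (1) gives

$$
\begin{aligned}
\mathcal L^\dagger H&=-\tfrac12\kappa\delta\,(x^2+p^2)+\kappa\delta+\kappa Sx,\\
\mathcal L^\dagger\{x,p\}&=2\delta(p^2-x^2)+4Sx-2\kappa\{x,p\},\\
\mathcal L^\dagger x^2&=\delta\{x,p\}-2\kappa x^2+2\kappa .
\end{aligned}
$$

In $\mathcal L^\dagger K$ the terms containing $S$ cancel. The remainder is $(\kappa/\delta)[\delta^2+\kappa^2-(\delta p-\kappa x)^2]$, which is Eq. (3).

**(2) Gaussian limit.** Write $\hat h=h+\tilde h$ and $O=L\Delta+\tilde O$, and integrate out the atoms on the Keldysh contour. The vertex of order $m$ in the fluctuation of $x$ is $(g/\sqrt L)^m$ times a connected $m$-point function of $O$. By assumption 2 it scales as $L^{1-m/2}$.

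The term $m=1$ is cancelled by choosing $h=V\Delta$. The term $m=2$ is of order one and must be kept to all orders. Terms with $m\ge3$ vanish for $L\to\infty$ outside the critical window. The resulting Gaussian theory is equivalent to

$$
\frac{\tilde O}L=\chi\tilde h+\frac{\xi_m}{\sqrt L},\qquad
G_c^{-1}\tilde h=\frac{\tilde O}L+\frac{\xi_c}{\sqrt L},\qquad
G_c^{-1}=M(\omega_0^2-\omega^2-i\Gamma\omega). \tag{A1}
$$

The atomic noise is thermal, with symmetrized spectrum $S_m=\chi''(1+2n_B)$. The second equation follows from the input-output equation [16] $\dot a=-(i\delta+\kappa)a+iS-\sqrt\Gamma\,a_{\rm in}$. Applying $\partial_t+\kappa-i\delta$ and adding the adjoint gives

$$
\xi_c=-Mg\sqrt\Gamma\,\big[(\partial_t+\kappa-i\delta)a_{\rm in}+\text{h.c.}\big].
$$

For vacuum input, its unsymmetrized spectrum is $M^2g^2\Gamma[(\omega+\delta)^2+\kappa^2]=2\gamma_c\omega(1+n_c)$. The symmetrized spectrum is $S_c=\gamma_c\omega(1+2n_c)$. The distribution $1+2n_c$ also appears in Ref. [4].

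**(3) Heating rate.** The difference

$$
K-H_b(h)-\frac{Lh^2}{2V}=-\tilde h\tilde O+\frac{L\tilde h^2}{2V}+\frac{v^2}{4\delta}
$$

is of order one and is stationary for times $1\ll t\ll L$. Thus $K$ has the same drift and diffusion constant as $H_b(h)$, which changes at the rate $\tilde h\,\dot O$. The solution of Eq. (A1) is

$$
\sqrt L\,\tilde h=G(\xi_c+\xi_m),\qquad \tilde O/\sqrt L=G(\chi\xi_c+G_c^{-1}\xi_m).
$$

Therefore

$$
Q=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\omega|G|^2\big(\chi''S_c-\gamma_c\omega S_m\big),
$$

which is Eq. (5).

To compare with Ref. [1], replace $G$ by $G_c$ and use $|G_c^{-1}|^2=M^2P_+P_-$, where $P_\pm=(\omega\pm\delta)^2+\kappa^2$. Equation (5) becomes

$$
\frac{g^2\Gamma}{\pi}\int_0^\infty d\omega\,\omega\chi''\left[\frac{1+n_B}{P_+}-\frac{n_B}{P_-}\right].
$$

This is the rate equation of Ref. [1], with negative frequencies folded onto positive ones.

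**(4) Noise.** In the Gaussian theory the atoms are equivalent to a continuum of harmonic modes. At each $\omega>0$, the inputs $c_m=\xi_m/\sqrt{2\chi''}$ and $c_c=\xi_c/\sqrt{2\gamma_c\omega}$ are independent, phase-insensitive Gaussian modes with occupations $n_B$ and $n_c$. The outgoing atomic mode is

$$
c_{\rm out}=c_m+i\sqrt{2\chi''L}\,\tilde h=(1+2i\chi''G)\,c_m+2i\sqrt{\gamma_c\omega\chi''}\,G\,c_c .
$$

Since $\operatorname{Im}G=(\chi''+\gamma_c\omega)|G|^2$, this is a beam splitter of transmission $\mathcal T$. By Wick's theorem, the transferred number $c_{\rm out}^\dagger c_{\rm out}-c_m^\dagger c_m$ has variance

$$
\mathcal T^2\big[n_c(1+n_c)+n_B(1+n_B)\big]+\mathcal T(1-\mathcal T)(n_c+n_B+2n_cn_B).
$$

Multiplying by $\omega^2$ and summing over $d\omega/2\pi$ modes per unit time gives Eq. (6).

**(5) Stability.** For $\operatorname{Im}z>0$ we have

$$
\chi(z)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\chi''(\omega)}{\omega^2-z^2}.
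$$

Hence $\operatorname{Im}G^{-1}(z)$ has the sign of $-\operatorname{Re}z$, and unstable poles can lie only on the imaginary axis. Along that axis $G^{-1}$ increases from $1/V-\chi(0)$. The fast fluctuations are therefore stable if $V\chi(0)<1$ and unstable if $V\chi(0)>1$. Stability of the slow motion $\dot K=Q$ is the second condition stated below Eq. (6).

### B. High-finesse cavities

**(1) $\Gamma\to0$.** Let $G_0$ be $G$ at $\Gamma=0$, and define $\varrho(\omega)=(2M/\pi)\,\omega\operatorname{Im}G_0$. For $\chi''>0$ we have $\mathcal T/\Gamma\to2\pi\varrho$. The spectral representation of $G_0$ reads

$$
\int_0^\infty\frac{\varrho(\omega)\,d\omega}{\omega^2+\omega_j^2}=\frac1{\omega_j^2+\delta^2-\Pi_j}.
$$

Its expansion at large $\omega_j$ gives $\int\varrho=1$ and $\int\varrho\,\omega^2=\delta^2$. Define

$$
w_j=\int\frac{\varrho\,\omega^2\,d\omega}{\omega^2+\omega_j^2},\qquad\text{so that}\qquad w_0=1,\quad w_j=\frac{\delta^2-\Pi_j}{\omega_j^2+\delta^2-\Pi_j}>0\quad(j\neq0).
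$$

Using

$$
\omega(n_c-n_B)=\frac{\omega^2+\delta^2}{4\delta}-\frac\omega2\coth\frac{\beta\omega}2,\qquad
\frac\omega2\coth\frac{\beta\omega}2=T\sum_j\frac{\omega^2}{\omega^2+\omega_j^2},
$$

we obtain

$$
\frac Q\Gamma=\frac\delta2-T\sum_jw_j. \tag{B1}
$$

Subtracting the identity $\delta/2+\delta n_B(\delta)=T\sum_j\delta^2/(\omega_j^2+\delta^2)$ gives Eq. (7).

Since $\sum_jw_j>1$, Eq. (B1) implies $T<\delta/2$ in a steady state. For $T\to0$, the sum in Eq. (7) tends to a strictly positive integral while $n_B(\delta)$ vanishes. Thus $T=0$ is not a solution.

In Eq. (6) the $\mathcal T^2$ term is of order $\Gamma^2$. The other term gives

$$
\frac{2D}\Gamma=\frac1{2\delta}\int d\omega\,\varrho\,(\omega^2+\delta^2)\,\frac\omega2\coth\frac{\beta\omega}2-\frac{\delta^2}2
=\frac T{2\delta}\sum_j\big[\delta^2+(\delta^2-\omega_j^2)w_j\big]-\frac{\delta^2}2 .
$$

Inserting the steady-state condition $T\sum_jw_j=\delta/2$ yields

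$$
D=\frac{\Gamma T}{4\delta}\sum_{j\ne0}\frac{\omega_j^2\,\Pi_j}{\omega_j^2+\delta^2-\Pi_j}. \tag{B2}
$$

**(2) Ohmic matter.** Let $1/\tau$ be the frequency scale of $\chi$, take $\chi_0$ and $\tau$ independent of $T$ for $T\lesssim\delta$, and put $\eta=V\chi_0$. To leading order in $\delta\tau$, two frequency regions contribute to Eq. (5).

The first is the polariton resonance at $\Omega=\delta\sqrt{1-\eta}$, which the atoms damp at the rate $\Gamma_m=\eta\delta^2\tau$. It has weight $\int\mathcal T\,d\omega/2\pi=\Gamma\Gamma_m/(\Gamma+\Gamma_m)$. This remains true when the resonance is overdamped, in which case it lies at $\omega\ll\delta$, where $\omega(n_c-n_B)$ is constant.

The second region is $\omega\sim1/\tau$. There $\mathcal T\simeq4\Gamma\chi''/(M\omega^3)$ and $\omega n_c\simeq\omega^2/4\delta$, while $n_B$ is negligible. The Kramers-Kronig relation gives its contribution as $\Gamma\chi_0/(4M\delta)=\Gamma\eta\delta/4$. Hence

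$$
Q=\frac{\Gamma\Gamma_m}{\Gamma+\Gamma_m}\left[\frac{\Omega^2+\delta^2}{4\delta}-\frac\Omega2\coth\frac\Omega{2T}\right]+\frac{\Gamma\eta\delta}4 .
$$

Setting $Q=0$ gives Eq. (8). For $\eta\to0$ it reduces to $n_B(\delta)=\Gamma/\Gamma_0$ with $\Gamma_0=4\tau\delta^2$, in agreement with Ref. [1].

### C. Critical window

Let $k=K/L$. We measure $\tilde k$ and $\tilde\beta$ from the normal-phase solution of $Q=0$, continued linearly through $g_c$. On this branch we write $r_N=1/V-\chi(0)$, which is proportional to $g_c-g$. In the critical window, $h^2$, $\tilde k$ and $r_N$ are all of order $L^{-1/2}$.

**(1) Soft mode at fixed $K$.** The atoms follow a slow field $h$ through the thermal states with $k=e(\beta,h)+h^2/2V$. Their energy density is

$$
e(\beta,h)=\langle H_b(h)\rangle/L=e(\beta,0)-\tfrac12\partial_\beta[\beta\chi(0)]\,h^2+O(h^4).
$$

Using $\chi(0)=1/V$ at threshold gives

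$$
\tilde\beta=-\frac{\beta^2}C\Big(\tilde k+\tfrac12\beta\chi_\beta h^2\Big). \tag{C1}
$$

The restoring force is therefore

$$
F'(h)=\frac hV-\Delta=rh+uh^3,\qquad r=r_N+r_k\tilde k,\qquad r_k=\frac{\beta^2\chi_\beta}C,
$$

with $u$ as in Eq. (10). For $\omega\to0$ we have $S_c\to2\gamma_cT_0$ and $S_m\to2\gamma_mT$. With $\gamma=\gamma_c+\gamma_m$, the field obeys

$$
\gamma\dot h=-F'(h)+\xi/\sqrt L,\qquad\langle\xi(t)\xi(t')\rangle=2\gamma T_*\,\delta(t-t'). \tag{C2}
$$

Inertia, higher powers of $h$, and the field dependence of damping and noise are smaller by positive powers of $1/L$.

The field relaxes in a time of order $L^{1/2}$. During this time $K$ diffuses by $L^{1/4}$, much less than its stationary width $L^{1/2}$. Thus $P(h|k)\propto e^{-LF/T_*}$, which equals $e^{-\theta y^2-y^4}$ with

$$
y=\Big(\frac{Lu}{4T_*}\Big)^{1/4}h,\qquad\theta=r\sqrt{\frac L{uT_*}} .
$$

**(2) Drift at fixed $K$.** By Eq. (3), we need the conditional mean of $v^2$ through order $L^{-1/2}$. Split its spectrum at a frequency $\Lambda$ with $L^{-1/2}\ll\Lambda\ll1$.

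For $|\omega|>\Lambda$, two self-energy terms have order $L^{-1/2}$. One is linear in $\tilde k$. The other is the tadpole, in which two legs of the quartic vertex, of order $1/L$, are closed by the soft mode, with $\langle x^2\rangle\sim L^{1/2}$. Together they amount to evaluating $\chi$ and $S_m$ in a static background $(k,h)$ and averaging over $h$. The next terms, including the sunset diagram, change the spectrum by a relative amount $1/(L\omega^2)$. They contribute $O(1/L\Lambda)\ll L^{-1/2}$.

For $|\omega|<\Lambda$, we use Eq. (C2). This process is reversible, and integration by parts gives $L\langle hF'\rangle=T_*$ and $L\langle F'^2\rangle=T_*\langle F''\rangle$. Its autocorrelation function $C_h(t)$ therefore satisfies

$$
L\dot C_h(0^+)=-\frac{T_*}\gamma,\qquad L\ddot C_h(0^+)=\frac{T_*\langle F''\rangle}{\gamma^2}.
$$

For its spectrum $S_h$ this implies

$$
L\int_{-\Lambda}^\Lambda\frac{d\omega}{2\pi}\,\omega^2S_h(\omega)=\frac{2T_*\Lambda}{\pi\gamma}-\frac{T_*\langle F''\rangle}{\gamma^2}+O\Big(\frac1{L\Lambda}\Big). \tag{C3}
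$$

The quadrature $v=\dot x+\sqrt\Gamma(a_{\rm in}+a_{\rm in}^\dagger)$ also contains the input noise. To the same order, the cross term is proportional to $\omega$ times the imaginary part of the response function of Eq. (C2). The fluctuation-dissipation relation at $T_*$ reduces it to the integral (C3). Corrections to Eq. (C2) change the potential-dependent part of these integrals by $o(L^{-1/2})$ as $\Lambda\to0$.

The potential enters Eq. (C3) only through $\langle F''\rangle=r+3u\langle h^2\rangle>0$, which is the tadpole-corrected stiffness. Both frequency ranges thus agree with the Gaussian theory in the averaged background. In that theory Eq. (3) reduces to Eq. (5), so the drift is $Q_\beta\tilde\beta+Q_hh^2$ averaged over $P(h|k)$. With Eq. (C1),

$$
\bar Q=-c_1\tilde k+c_2\langle h^2\rangle_k,\qquad
c_1=\frac{\beta^2Q_\beta}C,\qquad c_2=Q_h-\frac{\beta^3\chi_\beta Q_\beta}{2C}. \tag{C4}
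$$

The derivatives of Eq. (5) are taken from the side $V\chi(0)<1$. They are finite at threshold, because the low-frequency part of $\mathcal T$ is $4\gamma_c\gamma_m\omega^2/(r^2+\gamma^2\omega^2)$, whose integral up to $\Lambda$ is linear in small $r>0$.

**(3) Stationary distribution.** The integrand of Eq. (6) is bounded at low frequency, so $D$ is constant across the window to leading order. Fluctuations of $c_2h^2$ have variance $L^{-1}$ and correlation time $L^{1/2}$, and add only $O(L^{-1/2})$ to $D$. Since $P(K)$ varies on the scale $\sqrt L$, higher Kramers-Moyal terms are smaller by $L^{-1/2}$. Therefore

$$
\partial_tP=-\partial_K(\bar QP)+D\,\partial_K^2P .
$$

The stationary solution on this branch obeys $\partial_k\ln P=L\bar Q/D$. Inserting $\langle h^2\rangle_k=-(2T_*/Lr_k)\,\partial_k\ln Z$ gives

$$
P(k)\propto e^{-Lc_1\tilde k^2/2D}\,Z(\theta)^q,\qquad q=-\frac{2T_*c_2}{r_kD}.
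$$

Multiplying by $P(y|\theta)=e^{-\theta y^2-y^4}/Z(\theta)$ yields Eqs. (9) and (10), with $s^2=r_k^2D/(c_1uT_*)$ and $\theta_0=r_N\sqrt{L/uT_*}$.

These expressions imply

$$
\zeta\equiv1-\frac{qs^2}2=\frac{u_{\rm eff}}u,\qquad u_{\rm eff}=u_T+\frac{\chi_\beta Q_h}{Q_\beta}. \tag{C5}
$$

Solving $Q=0$ and $F'=0$ for $L=\infty$ gives $h^2=-r_N/u_{\rm eff}$. Since $Z\simeq\sqrt{2\pi/|\theta|}\,e^{\theta^2/4}$ for $\theta\to-\infty$, Eq. (9) is normalizable when $u_{\rm eff}>0$, which is the condition for a continuous onset.

As a check, replace $n_c$ by a Bose function at the temperature $T$ of the steady state. Then $T_*=T$, $Q_h=0$ and $Q_\beta=D$, so that $q=1$.

**(4) Inequivalence to equilibrium.** The marginal distribution is $P(y)\propto e^{-y^4}\hat f(y^2)$, where

$$
\hat f(z)=\int d\theta\,f(\theta)\,e^{-\theta z},\qquad f=e^{-(\theta-\theta_0)^2/2s^2}Z^{q-1}.
$$

For $qs^2<2$, the function $f$ has Gaussian tails, so $\hat f$ is entire. Suppose that $P(y)\propto e^{-Ay^2-By^4}$. Then $\hat f(z)\propto e^{-Az+(1-B)z^2}$ for $z\ge0$, and hence for all complex $z$. Fourier inversion shows that $f$ is Gaussian, so $(q-1)\ln Z$ is a polynomial. But $Z\simeq\sqrt{\pi/\theta}$ for $\theta\to+\infty$, which forces $q=1$.

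Finally, $a=[(\delta+i\kappa)x+iv]/2\delta$, with $x\sim L^{1/4}$ and $v\sim1$. Thus $a^\dagger a\propto y^2$ to leading order, and $g^{(2)}(0)\to\langle y^4\rangle/\langle y^2\rangle^2$.

### D. Bose-Hubbard model at large detuning

**(1) Equilibrium input.** We use the high-temperature expansion, which Eq. (11) justifies because $T_c/J\to\infty$. Put $\nu=n(1+n)$. To leading order the site occupations are geometrically distributed, with cumulants $k_2=\nu$, $k_3=\nu(1+2n)$ and $k_4=\nu(1+6\nu)$. Adjusting the chemical potential to keep $n$ fixed gives

$$
\chi(0)=\beta\nu,\qquad u_T=\beta^3\Big(\frac{k_3^2}{2k_2}-\frac{k_4}6\Big)=\beta^3\nu\Big(\nu+\frac13\Big),\qquad C=\beta^2\sigma^2 .
$$

Here $\sigma^2\sim J^2$ is the variance of $H_b^0$ per site at $\beta=0$. The threshold is at $2g^2\nu\beta_c=\delta$.

All nonzero Matsubara frequencies are large compared with $J$ and $U$. The $f$-sum rule then gives $\chi(i|\omega_j|)\simeq-4\langle H_{\rm kin}\rangle/(L\omega_j^2)$, where the hopping energy is $\langle H_{\rm kin}\rangle/L\simeq-2dJ^2\beta\nu$. With $W^2=8dJ^2$,

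$$
\Pi_j\simeq\frac\beta{\beta_c}\,\frac{\delta^2W^2}{\omega_j^2}\,\big[1+O(\beta^2h^2)\big].
$$

**(2) Threshold.** We can linearize Eqs. (7) and (B2) in $\Pi_j$. Up to terms exponentially small in $\beta\delta$,

$$
T\sum_{j\ne0}\frac{\delta^2}{\omega_j^2+\delta^2}=\frac\delta2-T,\qquad
T\sum_{j\ne0}\frac{\delta^2}{(\omega_j^2+\delta^2)^2}=\frac1{4\delta}-\frac T{\delta^2}.
$$

Therefore

$$
\frac Q\Gamma=\frac{W^2}{4\delta\beta_c}\Big(\beta-\frac4\delta\Big)\big[1+O(\beta^2h^2)\big]-\delta\,e^{-\beta\delta}.
$$

Setting $Q=0$ at $h=0$ and $\beta=\beta_c=\ell/\delta$ gives Eq. (11). At this point

$$
Q_\beta=\Gamma W^2\,\frac{\ell-3}{4\ell},\qquad D=\Gamma W^2\,\frac{\ell-2}{8\ell},\qquad Q_h=O\Big(\frac{\Gamma\beta^2W^2}\delta\Big).
$$

For $\Gamma\to0$ we have $T_*=T$. The $Q_h$ term in Eq. (10) is of relative order $\ell J^2/\delta^2$. Thus $q=Q_\beta/D=2(\ell-3)/(\ell-2)$, with corrections exponentially small in $\ell$.

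Equation (C5) gives $u_{\rm eff}=u_T[1+O(1/\ell)]>0$, so the transition is continuous for large $\ell$. Since $u\simeq\beta\nu^2/2\sigma^2$, we find $\zeta\sim\beta^2J^2$, that is, $\ln(1/\zeta)=\ell+O(\ln\ell)$.

**(3) Bunching.** At $\theta_0=0$, put $\epsilon=1-q/2=1/(\ell-2)$ and $X=s/\sqrt\zeta$. For large negative $\theta$,

$$
e^{-\theta^2/2s^2}Z^q\simeq(2\pi)^{q/2}\,|\theta|^{\epsilon-1}e^{-\theta^2/2X^2},\qquad y^2\simeq|\theta|/2 .
$$

The region $\theta>-1$ has weight of order one. Dropping the common factor $(2\pi)^{q/2}$, the unnormalized moments $N_m$ of $y^{2m}$ for $\ell\to\infty$ are

$$
N_0=\frac{X^\epsilon-1}\epsilon+O(1),\qquad N_1\simeq\sqrt{\frac\pi8}\,X^{1+\epsilon},\qquad N_2\simeq\frac14X^{2+\epsilon}.
$$

Hence

$$
g^{(2)}(0)=\frac{N_0N_2}{N_1^2}\simeq\frac2\pi\,\frac{1-X^{-\epsilon}}\epsilon .
$$

Because $s\to1$ and $\ln X=\ell/2+O(\ln\ell)$, we have $X^{-\epsilon}\to e^{-1/2}$. This gives Eq. (12).
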